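\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mat}{\mathrm M_k(\cc)}
\newcommand{\sta}{\mathrm P(\cc^k)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pur}{\textbf{(Pur)}}
\newcommand{\Erg}{\textbf{(Erg)}}

\begin{document}

\title[Quantum trajectories. A short proof of the spectral gap]
{Quantum Trajectories. Quadratic Forms $\&$ a Short Proof of the Spectral Gap}
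\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist, Hautec{\oe}ur and Pellegrini proved that, under purification and
irreducibility assumptions, the Markov operator of a quantum trajectory has a
spectral gap on every space of H\"older functions, and that its peripheral
spectrum is a finite group of simple eigenvalues. We give a short and
self-contained proof. The iterates of the operator bring any H\"older function
exponentially close, in H\"older norm, to the finite-dimensional space of
quadratic forms, on which the operator acts as the quantum channel. The theorem
is thereby reduced to linear algebra. The argument also shows that, outside a
disk of radius less than one, the Markov operator and the channel have the same
spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quantum system is measured indirectly again and again, its state,
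conditioned on the outcomes, performs a random motion called a quantum
trajectory. Mathematically, this is a Markov chain on the projective space
$\sta$ with transition operator
\begin{equation}\label{eq:Pi}
\Pi f(\hat x)=\int_{\mat} f(v\cdot\hat x)\,\|vx\|^2\dd\mu(v),
\end{equation}
where $\mu$ is a measure on matrices such that $\int v^*v\dd\mu(v)=\id$. Operators
of this kind are familiar from products of random matrices \cite{GLP16}. Here,
however, the matrices may be singular and strong irreducibility is not assumed.

Maassen and K\"ummerer \cite{MK06} found the condition under which trajectories
purify. Under this condition and an irreducibility assumption, Benoist, Fraas,
Pautrat and Pellegrini \cite{BFPP19} proved uniqueness of the invariant measure
and geometric convergence in Wasserstein distance. Under the same assumptions,
Benoist, Hautec{\oe}ur and Pellegrini \cite[Theorem~3.2]{BHP24} showed that $\Pi$
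is quasi-compact on H\"older functions and determined its peripheral spectrum.
Their Berry--Esseen bounds and large deviation principles rest on this theorem,
which is the subject of the present article.

The proof in \cite{BHP24} obtains quasi-compactness from a Doeblin--Fortet
inequality and the Ionescu-Tulcea--Marinescu theorem \cite{ITM50,HH01}. It uses a
decay estimate from \cite{BFPP19}, where purification is analysed by martingale
methods. That route does not locate the eigenfunctions, so a second stage is
needed. This stage relies on the Wasserstein convergence theorem of
\cite{BFPP19}, on a further convergence theorem for the chain sampled along its
period, and on the Perron--Frobenius theory of quantum channels
\cite{EHK78,Wolf12}.

We replace both stages by one estimate. The quadratic forms
$\hat x\mapsto\langle x,Xx\rangle$ make up a finite-dimensional space $\cQ$, on
which $\Pi$ acts as the channel $\Phi(X)=\int v^*Xv\dd\mu(v)$. If a matrix $A$ is
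nearly of rank one, then $\|Ax\|^2f(A\cdot\hat x)$ is nearly a constant multiple
of the quadratic form $\|Ax\|^2$. The key point is that this remains true
\emph{in H\"older norm}, even close to the kernel of $A$. Integrating over
products of $n$ matrices gives
\[
\dist(\Pi^nf,\cQ)\le 5k^{3/2}\Big(\int\|\wedge^2(v_n\dotsb v_1)\|\dd\mu^{\otimes n}\Big)^{\alpha}\|f\|_\alpha .
\]
The integral decays exponentially, by the arithmetic-geometric mean inequality
and compactness. Hence the spectral theory of $\Pi$ near the unit circle is that
of the matrix $\Phi$. The whole proof consists of three elementary lemmas. From
spectral theory it uses only the spectral radius formula and the Riesz
decomposition. The convergence theorem of \cite{BFPP19} is no longer an input,
and becomes a corollary.

Several ingredients have antecedents. The decay stated in Lemma~\ref{lem:area} is
due to \cite[Lemma~3.6]{BFPP19}. For finitely many matrices, Bompais, Amini,
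Garrahan and Gu\c{t}\u{a} \cite{BAGG26} derive exponential purification from
equality cases in elementary inequalities, and express the rate through the
contraction of areas. Our proof of Lemma~\ref{lem:area} is in the same spirit. It
is shorter because it works on the compact set of orthonormal pairs, instead of
the non-compact set of mixed states. In Lemma~\ref{lem:one}, the idea of comparing
$A\cdot\hat x$ with a point depending on $A$ alone comes from the maximum
likelihood estimator of \cite{BFPP19}, whose error is controlled there in mean
distance. The device of ordering $\|Ax\|$ and $\|Ay\|$ is taken from
\cite[Lemma~4.5]{BHP24}. Approximating transfer operators by operators of finite
rank is a classical method, see for instance \cite{Kel84}. Lemma~\ref{lem:PF} is a
known form of the theorem of Evans and H{\o}egh-Krohn \cite{EHK78}, and the
commutation relation in its proof is classical as well, see
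\cite[Chapter~6]{Wolf12}. What we believe to be new is the approximation by $\cQ$
in H\"older norm, and the resulting reduction of $\Pi$ to $\Phi$.

\medskip
Section~\ref{sec:def} fixes the notation, Section~\ref{sec:results} states the
results, and Section~\ref{sec:proof} proves them. The appendices are not needed
for these proofs. They recover the description of the eigenfunctions by cycles
and the convergence to the invariant measure.

\section{Definitions}\label{sec:def}

Fix $k\ge2$, the case $k=1$ being trivial. The inner product of $\cc^k$ is linear
in its second argument, $(e_j)$ is the canonical basis, and matrices carry the
operator norm. The class in $\sta$ of a nonzero vector $x$ is $\hat x$. When
$\hat x$ is given first, $x$ stands for a unit representative. If $Ax\neq0$, then
$A\cdot\hat x$ is the class of $Ax$. If $Ax=0$, we set
$\|Ax\|^2f(A\cdot\hat x)=0$.

The space $\wedge^2\cc^k$ has the orthonormal basis $(e_i\wedge e_j)_{i<j}$, and
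\[
\|x\wedge y\|^2=\|x\|^2\|y\|^2-|\langle x,y\rangle|^2,\qquad
(\wedge^2A)(x\wedge y)=Ax\wedge Ay .
\]
The metric on $\sta$ is $d(\hat x,\hat y)=\|x\wedge y\|\le1$. Thus, if $Ax$ and
$Ay$ are nonzero,
\begin{equation}\label{eq:dist}
d(A\cdot\hat x,A\cdot\hat y)\le\frac{\|\wedge^2A\|}{\|Ax\|\,\|Ay\|}\,d(\hat x,\hat y).
\end{equation}
The unit representatives can be chosen with $\langle x,y\rangle\geq0$, and then
\begin{equation}\label{eq:phase}
\|x-y\|^2=2-2\langle x,y\rangle\le 2\,d(\hat x,\hat y)^2 .
\end{equation}

For $0<\alpha\le1$, let $C^\alpha$ be the Banach space of $\alpha$-H\"older
functions $f:\sta\to\cc$, with norm
\[
\|f\|_\alpha=\|f\|_\infty+m_\alpha(f),\qquad
m_\alpha(f)=\sup_{\hat x\ne\hat y}\frac{|f(\hat x)-f(\hat y)|}{d(\hat x,\hat y)^\alpha}.
\]
We write $\dist$ for the distance in this norm, $\rho_\alpha$ for the spectral
radius and $\sigma$ for the spectrum.

Let $\mu$ be a Borel measure on $\mat$ with $\int\|v\|^2\dd\mu(v)<\infty$ and
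$\int v^*v\dd\mu(v)=\id$, and define $\Pi$ by \eqref{eq:Pi}. An atom at $0$ plays
no role. We discard it, so that $\mu$ is $\sigma$-finite. With
$W_n=v_n\dotsb v_1$, Fubini's theorem gives
\[
\Pi^nf(\hat x)=\int f(W_n\cdot\hat x)\|W_nx\|^2\dd\mu^{\otimes n},\qquad
\int W_n^*W_n\dd\mu^{\otimes n}=\id .
\]
Taking the trace, $\int\|W_n\|^2\dd\mu^{\otimes n}\le k$. We set
\[
g(n)=\int\|\wedge^2W_n\|\dd\mu^{\otimes n}\le k,\qquad
\lambda=\limsup_{n\to\infty}g(n)^{1/n}.
\]

Finally, for $X\in\mat$, let
\[
q_X(\hat x)=\langle x,Xx\rangle,\qquad \Phi(X)=\int v^*Xv\dd\mu(v),\qquad
\cQ=\{q_X:X\in\mat\}.
\]
The linear map $X\mapsto q_X$ is injective by polarization, and takes values in
$C^\alpha$ by \eqref{eq:phase}. Directly from \eqref{eq:Pi},
\begin{equation}\label{eq:intertwine}
\Pi q_X=q_{\Phi(X)} .
\end{equation}
So $\cQ$ is a finite-dimensional $\Pi$-invariant subspace of $C^\alpha$, and
$\Pi|_\cQ$ is a copy of $\Phi$.

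\section{Results}\label{sec:results}

\subsection{Assumptions}
A subspace $H\subset\cc^k$ is called \emph{invariant} if $vH\subset H$ for
$\mu$-almost every $v$. The hypotheses are those of \cite{BFPP19,BHP24}.

\medskip\noindent\Pur\ There is no orthogonal projector $\pi$ of rank at least two
such that, for every $n\in\nn$, the matrix $\pi W_n^*W_n\pi$ is
$\mu^{\otimes n}$-almost everywhere a scalar multiple of $\pi$.

\medskip\noindent\Erg\ Among the nonzero invariant subspaces, exactly one is
minimal. It is denoted $E$.

\medskip
Under \Erg, every nonzero invariant subspace contains $E$, since it contains a
minimal one.

\subsection{Spectral gap}
The following is \cite[Theorem~3.2]{BHP24}.

\begin{theorem}\label{thm:main}
Assume \Pur\ and \Erg. For every $0<\alpha\le1$, the operator $\Pi$ is bounded on
$C^\alpha$, and there are closed subspaces $\cF$ and $\cG_\alpha$, with $\cF$
independent of $\alpha$, such that:
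\begin{enumerate}
\item $C^\alpha=\cF\oplus\cG_\alpha$;
\item $\Pi\cF\subset\cF$ and $\Pi\cG_\alpha\subset\cG_\alpha$;
\item $\rho_\alpha(\Pi|_{\cG_\alpha})<\rho_\alpha(\Pi)=1$;
\item $\cF$ has finite dimension $p$, and
$\sigma(\Pi|_\cF)=\{e^{2\pi il/p}:l=0,\dotsc,p-1\}$, all these eigenvalues being
simple.
\end{enumerate}
\end{theorem}

The proof shows moreover that
\begin{equation}\label{eq:extra}
\cF=\{q_X:\Phi^p(X)=X\},\qquad
\rho_\alpha(\Pi|_{\cG_\alpha})\le\max(\lambda^\alpha,\theta),
\end{equation}
where $\theta$ is the largest modulus of an eigenvalue of $\Phi$ in the open unit
disk ($\theta=0$ if there is none). It goes through the next statement, which
does not require \Erg.

\begin{theorem}\label{thm:reduction}
Assume \Pur. Then $\lambda<1$. For every $0<\alpha\le1$, the operator $\Pi$ is
bounded on $C^\alpha$, and a complex number $z$ with $|z|>\lambda^\alpha$ belongs
to $\sigma(\Pi)$ if and only if it is an eigenvalue of $\Phi$.
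\end{theorem}

\section{Proof of the spectral gap, Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Quasi-compactness}
We first show that purification forces areas to contract.

\begin{lemma}\label{lem:area}
If \Pur\ holds, then $\lambda<1$.
\end{lemma}

\begin{proof}
For $x,y\in\cc^k$, let $a_n(x,y)=\int\|W_nx\wedge W_ny\|\dd\mu^{\otimes n}$. This
function is continuous by dominated convergence. Let $b_n$ be its maximum on the
compact set $S$ of orthonormal pairs. By Gram--Schmidt, every $x\wedge y$ is a
multiple of the wedge product of a pair in $S$. Hence
$a_m(x,y)\le b_m\|x\wedge y\|$ for all $x,y$, and
\begin{equation}\label{eq:submult}
a_{n+m}(x,y)=\int a_m(W_nx,W_ny)\dd\mu^{\otimes n}\le b_m\,a_n(x,y).
\end{equation}

For any vectors $u,w$, we have $\|u\wedge w\|\le\frac12(\|u\|^2+\|w\|^2)$, with
equality exactly when $u\perp w$ and $\|u\|=\|w\|$. Take $u=W_nx$ and $w=W_ny$
with $(x,y)\in S$, and integrate. We get $a_n(x,y)\le1$, with equality only if
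$\pi W_n^*W_n\pi$ is almost everywhere a multiple of $\pi$, the orthogonal
projector onto the span of $x$ and $y$.

The compact sets $\{(x,y)\in S:a_n(x,y)=1\}$ decrease with $n$ by
\eqref{eq:submult}, and their intersection is empty by \Pur. So one of them is
empty, that is, $b_N<1$ for some $N$. By \eqref{eq:submult} again,
$b_n\le b_N^{\lfloor n/N\rfloor}$ for $n\geq N$. Finally
$g(n)\le\sum_{i<j}a_n(e_i,e_j)\le\binom k2b_n$, whence $\lambda\le b_N^{1/N}<1$.
\end{proof}

The main estimate concerns a single matrix $A\neq0$. Let $\hat u_A\in\sta$ be the
class of the longest column of $A$, the first one in case of a tie. This is a
Borel function of $A$, and that column has norm at least $\|A\|/\sqrt k$.

\begin{lemma}\label{lem:one}
For $f\in C^\alpha$ and $A\ne0$, the function
$r_A(\hat x)=\|Ax\|^2\big(f(A\cdot\hat x)-f(\hat u_A)\big)$ satisfies
\[
\|r_A\|_\alpha\le5\sqrt k\;m_\alpha(f)\,\|\wedge^2A\|^\alpha\,\|A\|^{2-2\alpha}.
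\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|A\|=1$, and put
$\varepsilon=m_\alpha(f)\|\wedge^2A\|^\alpha$. Apply \eqref{eq:dist} with $y$ the
basis vector for which $Ay$ is the longest column. If $Ax\ne0$, this gives
\begin{equation}\label{eq:key}
\|Ax\|\,\big|f(A\cdot\hat x)-f(\hat u_A)\big|
\le\varepsilon\,k^{\alpha/2}\|Ax\|^{1-\alpha}\le\sqrt k\,\varepsilon .
\end{equation}
In particular $\|r_A\|_\infty\le\sqrt k\,\varepsilon$.

Now let $\hat x,\hat y\in\sta$ and $\delta=d(\hat x,\hat y)$. We may assume that
$s=\|Ax\|$ and $t=\|Ay\|$ satisfy $s\ge t$ and $s>0$. Write
\[
r_A(\hat x)-r_A(\hat y)=(s^2-t^2)\big(f(A\cdot\hat x)-f(\hat u_A)\big)
+t^2\big(f(A\cdot\hat x)-f(A\cdot\hat y)\big).
\]
By \eqref{eq:phase}, $0\le s^2-t^2\le2s(s-t)\le2\sqrt2\,s\delta$. So by
\eqref{eq:key}, the first term has modulus at most
$2\sqrt{2k}\,\varepsilon\delta$. The second term is zero if $t=0$. Otherwise, by
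\eqref{eq:dist} and $t\le s\le1$, its modulus is at most
$\varepsilon\delta^\alpha t^2(st)^{-\alpha}\le\varepsilon\delta^\alpha$. As
$\delta\le\delta^\alpha$, we conclude that
$\|r_A\|_\alpha\le(\sqrt k+2\sqrt{2k}+1)\varepsilon\le5\sqrt k\,\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemma~\ref{lem:area} gives $\lambda<1$. For $f\in C^\alpha$, consider the matrix
\[
X_n=\int f(\hat u_{W_n})\,W_n^*W_n\dd\mu^{\otimes n},\qquad\|X_n\|\le k\|f\|_\infty ,
\]
where integrands are taken to be zero on $\{W_n=0\}$. At every point of $\sta$,
we have $\Pi^nf-q_{X_n}=\int r_{W_n}\dd\mu^{\otimes n}$. Lemma~\ref{lem:one} and
H\"older's inequality yield
\[
\|\Pi^nf-q_{X_n}\|_\alpha
\le5\sqrt k\;m_\alpha(f)\int\|\wedge^2W_n\|^\alpha\|W_n\|^{2(1-\alpha)}\dd\mu^{\otimes n}
\le5\sqrt k\;m_\alpha(f)\,g(n)^\alpha k^{1-\alpha}.
\]
The case $n=1$ shows that $\Pi$ is bounded on $C^\alpha$. For all $n$, we obtain
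\begin{equation}\label{eq:approx}
\dist(\Pi^nf,\cQ)\le5k^{3/2}g(n)^\alpha\|f\|_\alpha .
\end{equation}
Therefore the operator induced by $\Pi$ on the Banach space $C^\alpha/\cQ$ has
spectral radius at most $\lambda^\alpha$. If $|z|>\lambda^\alpha$, then $z-\Pi$ is
bijective on this quotient. So it is bijective on $C^\alpha$ if and only if it is
bijective on $\cQ$. By \eqref{eq:intertwine}, this means that $z$ is not an
eigenvalue of $\Phi$.
\end{proof}

\subsection{Peripheral spectrum}
What remains is a finite-dimensional question.

\begin{lemma}\label{lem:PF}
Assume \Erg. The eigenvalues of $\Phi$ lie in the closed unit disk. Those of
modulus one are algebraically simple, and form the group of $p$-th roots of unity
for some $p\in\nn$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
$|\langle y,\Phi(X)x\rangle|\le\|X\|\int\|vy\|\|vx\|\dd\mu\le\|X\|\|y\|\|x\|$. So
$\Phi$ is a contraction: its eigenvalues lie in the closed unit disk, and those of
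modulus one have no nontrivial Jordan block. Also $\Phi(\id)=\id$. For $|z|=1$, we
prove two claims.

\smallskip
\emph{(a) If $\Phi(X)=zX$ and $\|X\|=1$, then $X$ restricts to a unitary operator
of $E$, and $Xv=zvX$ on $E$ for almost every $v$.}

Let $H=\ker(\id-X^*X)=\{x:\|Xx\|=\|x\|\}$, a nonzero subspace. For $x\in H$, we
have
$\int\langle zvXx,Xvx\rangle\dd\mu=\langle zXx,\Phi(X)x\rangle=\|x\|^2$.
Expanding the square,
\[
\int\|Xvx-zvXx\|^2\dd\mu=\int\|Xvx\|^2\dd\mu-\|x\|^2
=\int\big(\|Xvx\|^2-\|vx\|^2\big)\dd\mu .
\]
The first integrand is nonnegative and the last is nonpositive, so both vanish
almost everywhere. Letting $x$ run through a basis of $H$, we find that $H$ is
invariant and that $Xv=zvX$ on $H$ for almost every $v$. Hence $E\subset H$. The
relation $Xv=zvX$ then shows that the nonzero subspace $XE$ is invariant. It
therefore contains $E$, and equals $E$ by dimension.

\smallskip
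\emph{(b) If $\{0\}\ne YE\subset E$ and $Yv=zvY$ on $E$ for almost every $v$, then
$z$ is an eigenvalue of $\Phi$.}

Let $\mathcal N$ be the space of matrices $Z$ such that $\langle y,Zx\rangle=0$ for
all $x,y\in E$. Then $Y\notin\mathcal N$, and $\Phi(\mathcal N)\subset\mathcal N$
because $E$ is invariant. For $x,y\in E$, we have
$\langle y,\Phi(Y)x\rangle=z\int\langle vy,vYx\rangle\dd\mu=z\langle y,Yx\rangle$.
So $z$ is an eigenvalue of the map induced by $\Phi$ on $\mat/\mathcal N$, and
hence of $\Phi$.

\smallskip
Let $X,X'$ be eigenvectors of norm one for eigenvalues $z,z'$ of modulus one. By
(a), the product $XX'$ satisfies the hypothesis of (b) for $zz'$. The eigenvalues
of modulus one thus form a nonempty finite set stable under multiplication, which
must be the group of $p$-th roots of unity for some $p$. If $z=z'$, take an
eigenvalue $c$ of $(X'|_E)^{-1}X|_E$. Then $X-cX'$ belongs to $\ker(\Phi-z)$ and
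is not injective on $E$, so it is zero by (a). Hence $z$ is simple.
\end{proof}

We conclude with the Riesz decomposition \cite[Theorem~III.6.17]{Kato}: if the
spectrum of a bounded operator on a complex Banach space is the disjoint union of
two compact sets, then the space is the direct sum of two closed invariant
subspaces on which the operator has these two sets as spectra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:PF}, $\sigma(\Pi)$ is the union
of the $p$-th roots of unity and a compact subset of the closed disk of radius
$\max(\lambda^\alpha,\theta)<1$. Let $C^\alpha=\cF\oplus\cG_\alpha$ be the
corresponding Riesz decomposition. Items (1), (2), (3) and the bound in
\eqref{eq:extra} follow.

The operator $L=(\Pi|_\cF)^{-1}$ has spectral radius one. For $f\in\cF$, the
estimate \eqref{eq:approx} and $\lambda<1$ give
\[
\dist(f,\cQ)=\dist(\Pi^nL^nf,\cQ)\le5k^{3/2}g(n)^\alpha\|L^nf\|_\alpha
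\xrightarrow[n\to\infty]{}0 .
\]
Hence $\cF\subset\cQ$, and $\cF$ is finite dimensional. By \eqref{eq:intertwine}
and Lemma~\ref{lem:PF}, each $p$-th root of unity is a simple eigenvalue of
$\Pi|_\cF$. Therefore $\dim\cF=p$ and $\cF=\{q_X:\Phi^p(X)=X\}$. This space does
not depend on $\alpha$, and Item (4) is proved.
\end{proof}

\appendix

\section{Cycles and eigenfunctions}

We recover the description of $p$ and $\cF$ given in \cite[Section~4.2]{BHP24}.
An \emph{$\ell$-cycle} is an orthogonal decomposition
$E=\bigoplus_{r\in\mathbb Z/\ell\mathbb Z}E_r$ with $vE_r\subset E_{r+1}$ for almost
every $v$. No $E_r$ is zero, because $\int\|vx\|^2\dd\mu=\|x\|^2$ shows that
$E_r\neq\{0\}$ implies $E_{r+1}\ne\{0\}$. We write $P_H$ for the orthogonal
projector onto $H$.

\begin{proposition}
Assume \Pur\ and \Erg. Then $p$ is the largest length of a cycle. For a $p$-cycle
$(E_r)$, the limits $M_r=\lim_n\Phi^{pn}(P_{E_r})$ exist, are positive
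semi-definite, and satisfy $\Phi(M_r)=M_{r-1}$ and $\sum_rM_r=\id$. The functions
$q_{M_r}$ form a basis of $\cF$, and $\sum_re^{2\pi irl/p}q_{M_r}$ is an
eigenfunction of $\Pi$ for the eigenvalue $e^{2\pi il/p}$.
\end{proposition}

\begin{proof}
We use claims (a) and (b) from the proof of Lemma~\ref{lem:PF}. Given an
$\ell$-cycle, (b) applies to $Y=\sum_re^{2\pi ir/\ell}P_{E_r}$ and
$z=e^{2\pi i/\ell}$, so $\ell$ divides $p$. Conversely, for $z=e^{2\pi i/p}$, (a)
provides a unitary $U$ of $E$ with $Uv=zvU$ on $E$. Let $c$ be an eigenvalue of
$U$. The spaces $E_r=\ker(U-cz^r)$ are orthogonal and satisfy
$vE_r\subset E_{r+1}$. Their sum is nonzero and invariant, so it is $E$, and they
form a $p$-cycle.

By Lemma~\ref{lem:PF}, $\Phi^{pn}$ converges to a projector onto the
$p$-dimensional space $K=\ker(\Phi^p-1)$. So $M_r$ exists, lies in $K$, and is
positive semi-definite. Let $\gamma(Z)=P_EZP_E$. Then $\gamma(\Phi(Z))$ depends only
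on $\gamma(Z)$, and $\gamma(\Phi(P_{E_r}))=P_{E_{r-1}}$. It follows that
$\gamma(M_r)=P_{E_r}$. Hence the $M_r$ form a basis of $K$, and $\gamma$ is
injective on $K$. The identities $\Phi(M_r)=M_{r-1}$ and $\sum_rM_r=\id$ hold
because they hold after applying $\gamma$. The assertions on $\Pi$ follow from
\eqref{eq:intertwine} and \eqref{eq:extra}.
\end{proof}

\section{The invariant measure}

The convergence theorem \cite[Theorem~1.1]{BFPP19} was not used above, and it now
follows from Theorem~\ref{thm:main}.

\begin{corollary}
Assume \Pur\ and \Erg. Then $\Pi$ has a unique invariant probability measure
$\nu_{\mathrm{inv}}$. There are $C>0$ and $\kappa<1$ such that, for every
probability measure $\nu$ on $\sta$ and every $n$, the Wasserstein distance of
order one between $\frac1p\sum_{r=0}^{p-1}\nu\Pi^{n+r}$ and $\nu_{\mathrm{inv}}$ is
at most $C\kappa^n$.
\end{corollary}

\begin{proof}
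Take $\alpha=1$. The operator $\frac1p\sum_{r=0}^{p-1}\Pi^r$ preserves
$\cG_\alpha$ and maps $\cF$ onto the constants. So there are a linear form
$\nu_{\mathrm{inv}}$ on $C^\alpha$, and constants $C'>0$ and $\kappa<1$, such that
\[
\Big\|\frac1p\sum_{r=0}^{p-1}\Pi^{n+r}f-\nu_{\mathrm{inv}}(f)\one\Big\|_\infty
\le C'\kappa^n\|f\|_\alpha .
\]
Letting $n\to\infty$ shows that $\nu_{\mathrm{inv}}$ is positive, with
$\nu_{\mathrm{inv}}(\one)=1$, $|\nu_{\mathrm{inv}}(f)|\le\|f\|_\infty$ and
$\nu_{\mathrm{inv}}(\Pi f)=\nu_{\mathrm{inv}}(f)$. Lipschitz functions being dense
among continuous ones, $\nu_{\mathrm{inv}}$ extends to an invariant probability
measure. A $1$-Lipschitz function that vanishes somewhere has $\|f\|_\alpha\le2$.
Integrating the last display against $\nu$ and using Kantorovich--Rubinstein
duality gives the bound with $C=2C'$. Taking $\nu$ invariant gives uniqueness.
\end{proof}

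\end{document}
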